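# The Optimal Feedback Scaling for Interference Alignment on MIMO Interference Networks with Heterogeneous Path Loss and Spatial Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rao, Ruan and Lau showed that $C_s\log\mathrm{SNR}$ feedback bits let a central controller align interference in a spatially correlated MIMO network, where $C_s$ is the total dimension of the cross-link channel directions. We determine the smallest such coefficient over all quantizers in their architecture. The result holds for every feasible network, with arbitrary correlation matrices, path loss exponents and number of streams, and it gives the feedback needed for a bounded throughput loss to within $O(1)$ bits. For single-stream networks we also determine the whole tradeoff between degrees of freedom and feedback. Under a condition on the transmit correlations, we reduce this tradeoff to a finite optimization over subspace designs, and we show that the condition cannot be dropped. For symmetric single-stream networks with nonsingular correlations we obtain the optimal coefficient in closed form, for all numbers of users and antennas. With $K\ge4$ users and $K-1$ antennas per node it is $3K^2-3K-4$, in place of $K^2(K-1)(K-2)$.

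## I. Introduction

### A. Prior Works

Interference alignment (IA) [2] needs accurate channel state information (CSI). Feedback of order $\log P$ bits, where $P$ is the SNR, is known to preserve its degrees of freedom (DoF) [3], [4]. Rao, Ruan and Lau [1] treated heterogeneous path loss and spatial correlations. In their architecture each receiver (Rx) sends one message, and a controller computes all precoders and decorrelators. They bounded the throughput from below under a high-resolution approximation and obtained the sufficient scaling coefficient

$$C_s=\sum_{i\ne j,\ l_{ji}>0}(M^r_{ji}M^t_{ji}-1),\tag{1}$$

where $M^r_{ji},M^t_{ji}$ are the ranks of the correlation matrices. Related rate loss analysis appears in [5].

Other works feed back only part of the CSI. Rezaee and Guillaud [6] quantize a row space. De Kerret and Gesbert [7] exploit spare antennas. The feedback profiles of [8], [9] combine antenna selection, fixed precoders and local nulling, and our subspace designs build on these ideas. In [6], [8], [9] each Rx computes its own decorrelator, which is a different architecture and can need fewer bits. These works construct schemes or optimize within a prescribed family. They give no lower bound over all quantizers.

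Lower bounds on the number of smooth or algebraic messages in distributed computation go back to Abelson [10] and to Luo and Tsitsiklis [11]. Here the messages are arbitrary bit strings, and the controller may output any approximate solution.

### B. Remaining Challenges

- **What is the least feedback for a given interference topology?** An encoder can be any measurable map, and it can vary with $P$. We show that every sequence of good encoders has an algebraic limit. This gives the exact coefficient (Theorem 1) and, for one stream per user, the exact DoF at every feedback rate (Theorem 2).
- **How should spare antennas be used?** With spare antennas the IA equations have a continuum of solutions, and one must find the selection that is cheapest to communicate. We use a torus degeneration to reduce this problem to subspace designs (Theorem 3), and then solve the symmetric case (Theorem 4).

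### C. Outline of the Paper

Section II gives the model. Section III constructs the codebooks, and Section IV proves their optimality and evaluates the optimum. Section V lists numerical values. The proofs are in the Appendix.

*Notations:* Logarithms have base 2, $\|\cdot\|$ is the Frobenius norm, and $x^+=\max(x,0)$. The letter $c$ denotes positive constants that do not depend on $P$ and may change between occurrences. Inside a matrix product, a subspace stands for any basis of it. Varieties are complex.

## II. System Model

### A. Topology of the MIMO Interference Network

There are $K$ pairs of a transmitter (Tx) and an Rx, each carrying $d$ streams. The antenna numbers $N_t,N_r\ge d$ may depend on the node, except in Theorem 4. Write $e=(j,i)$ for the link from Tx $i$ to Rx $j$. Let $\mathcal E$ be the set of cross links with path gain $l_e>0$. For $E\subseteq\mathcal E$, let $E_j$ be the set of links of $E$ that end at Rx $j$.

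**Assumption 1 (Channel Fading Model).** The channels are independent, and $H_e=(\Phi^r_e)^{1/2}H^w_e(\Phi^t_e)^{1/2}$. Here $H_e^w$ has i.i.d. $\mathcal{CN}(0,1)$ entries and $\Phi_e^r,\Phi_e^t$ are fixed nonzero positive semidefinite matrices. Direct links have unit gain and identity correlations, as in [1].

Thus $H_e$ is a nondegenerate Gaussian vector in the space

$$\mathcal H_e=\{H:\ \operatorname{ran}H\subseteq\operatorname{ran}\Phi^r_e,\ H\ker\Phi_e^t=0\},$$

which has dimension $M^r_eM^t_e$.

### B. Interference Topology Profile

The profile consists of the correlation matrices and the path gains. We let $Pl_e$ be a positive constant times $P^{\gamma_e}$, with $\gamma_e>0$. The fixed path gains of [1] correspond to $\gamma_e=1$.

### C. Limited Feedback Topology

**Definition 1 (Feedback Scheme).** Rx $j$ sends $B_j$ bits, given by any measurable function of the channels that end at Rx $j$. From the $K$ messages the controller computes precoders $V_j$ and decorrelators $U_j$, each with $d$ orthonormal columns. The total feedback is $B=\sum_jB_j$. The scheme may depend on $P$ and on the profile.

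We conjugate the decorrelators, so that the effective channels are $U_j^TH_{ji}V_i$. Put $D_j=U_j^TH_{jj}V_j$ and

$$\Sigma_j=\frac Pd\sum_{e\in\mathcal E_j}l_e\,(U_j^TH_eV_i)(U_j^TH_eV_i)^H,\qquad I_j=\operatorname{Tr}\Sigma_j .$$

As in [1], the throughput is

$$R_{lim}=\sum_jR_j,\qquad R_j=\mathbb E\log\det\Big(I+\frac PdD_jD_j^H(I+\Sigma_j)^{-1}\Big).$$

The perfect-CSI throughput $R_{per}=Kd\log P+O(1)$ is the same expression with $\Sigma_j=0$ and with $D_j$ having i.i.d. $\mathcal{CN}(0,1)$ entries.

## III. Limited Feedback with Subspace Covers

### A. Motivation

Take $K=4$, $N_t=N_r=3$, $d=1$ and identity correlations, so that (1) equals 96. Fix the precoders of Txs 3 and 4.

Rxs 1 and 2 can each null both fixed interferers, and this determines their decorrelators. Each then needs to report only $1+1+2$ complex parameters about its three cross links. Rxs 3 and 4 each null one fixed interferer, which confines the decorrelator to a plane. Each reports that plane and two $2\times3$ channels up to scale, or $2+5+5$ parameters. The controller solves the six remaining equations in six unknowns.

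The total is 32, and Theorem 4 shows that no scheme does better. Each message here places each channel in a linear subspace, and the cost is the codimension of that subspace. We now formalize this idea.

### B. Spatial Codebook Design

Fix $E\subseteq\mathcal E$. A tuple of subspaces $S_e\subseteq\mathcal H_e$, $e\in E$, is *alignable* if some transceivers satisfy $U_j^THV_i=0$ for all $e=(j,i)\in E$ and all $H\in S_e$. The column spaces of the transceivers range over a projective variety. Hence alignability is a Zariski closed condition.

**Definition 2 (Subspace Cover).** A *cover of type* $t=(t_e)_{e\in E}$ consists of one irreducible projective variety $F_j$ for each Rx. The points of $F_j$ are tuples $(S_e)_{e\in E_j}$ with $\operatorname{codim}S_e=t_e$. We require that:

1. every channel $(H_e)_{e\in E_j}$ lies in some member of $F_j$;
2. every tuple in $F_1\times\dots\times F_K$ is alignable.

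The finite set of types of covers is denoted by $\mathcal T(E)$.

**Lemma 1 (Completion of Covers).** Let $F_j$ be arbitrary sets of tuples of type $t$. Suppose that condition 2 holds and that condition 1 holds on a Zariski dense set of channels. Then some irreducible components of the closures of the $F_j$ form a cover. Moreover, every cover contains one with $\dim F_j\le\sum_{e\in E_j}t_e$.

*Proof.* See Appendix A. ∎

If IA is feasible for almost all channels, the lines $S_e=\mathbb CH_e$ give a cover, with $t_e=M^r_eM^t_e-1$. This is the choice behind (1).

**Lemma 2 (Residual Interference).** For $t\in\mathcal T(E)$ and any $\epsilon_e\in(0,1]$, there is a scheme that ignores the direct channels and satisfies

$$B\le\sum_{e\in E}t_e\log\epsilon_e^{-2},\qquad \mathbb E\|U_j^TH_eV_i\|^2\le c\,\epsilon_e^2\quad(e\in E).$$

The constant does not depend on the $\epsilon_e$.

*Proof.* See Appendix B. ∎

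### C. Subspace Designs for Single-Stream Networks

Let $d=1$. A *design* on $E$ fixes a nonzero subspace $W_i\subseteq\mathbb C^{N_t}$ for each Tx. Put $m_e=\operatorname{rank}(\Phi^t_eW_i)$. Each link receives integers $\alpha_e\ge0$ and $0\le k_e\le m_e$, and one of three labels:

- Z: the link is zeroed by subspaces that the Rx chooses.
- R: the link is resolved with a receive dimension.
- T: the link is resolved with a transmit dimension.

Let $b_j$ be the number of R-links at Rx $j$. We require:

- **(D1)** For each Tx $i$, the number of its T-links plus the sum of $k_e$ over its links is less than $\dim W_i$.
- **(D2)** For every channel at Rx $j$, there is a subspace $A\subseteq\mathbb C^{N_r}$ of dimension $b_j+1$ such that $\operatorname{rank}(A^T\Phi^r_e)\le\alpha_e$ on $E_j$, and $\operatorname{rank}(A^TH_eW_i)\le k_e$ on the Z-links of $E_j$.

The *cost* of link $e$ is

$$\kappa_e=\begin{cases}\alpha_e(m_e-k_e)&\text{for a Z-link},\\ \big(\alpha_e(m_e-k_e)-1\big)^+&\text{for an R-link or a T-link}.\end{cases}\tag{2}$$

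**Remark 1 (Testing a Design).** Condition (D2) involves only one Rx. For nonsingular receive correlations we can take $\alpha_e=\alpha=b_j+1\le N_r$. Each Z-link then imposes the rectangular Schubert class with $(\alpha-k_e)^+$ rows and $m_e-k_e$ columns on the Grassmannian of $\alpha$-planes in $\mathbb C^{N_r}$. By Kleiman's transversality theorem [15], (D2) holds exactly when the product of these classes is nonzero. This is a Littlewood–Richardson computation.

## IV. Performance Analysis

The following converse shows that subspace covers lose nothing, even against schemes that succeed with only a small probability.

**Lemma 3 (Strong Converse).** Consider a sequence of schemes and tolerances $\epsilon_e\to0$, $e\in E$. Suppose that the event

$$\|U_j^TH_eV_i\|\le\epsilon_e\quad\text{for all }e\in E$$

has probability bounded away from zero. Then there is $t\in\mathcal T(E)$ such that, along a subsequence,

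$$B\ge\sum_{e\in E}t_e\log\epsilon_e^{-2}-O(1).$$

*Proof.* See Appendix C. ∎

**Theorem 1 (Optimal Feedback Scaling).** Suppose that IA with $d$ streams per user is feasible for almost all channels. Put

$$C^*=\min_{t\in\mathcal T(\mathcal E)}\sum_{e\in\mathcal E}\gamma_et_e .\tag{3}$$

With a budget of $B(P)$ bits:

1. the loss $R_{per}-R_{lim}$ can be kept bounded if and only if $B(P)\ge C^*\log P-O(1)$;
2. $R_{lim}/\log P\to Kd$ is attainable if and only if $\liminf B(P)/\log P\ge C^*$.

*Proof.* See Appendix D. ∎

For fixed path gains, $C^*$ is therefore an integer. It depends only on $d$, the antenna numbers, the connectivity and the ranges of the correlation matrices.

**Remark 2 (Computability).** For a given type, the alignable tuples are cut out by forms of some degree at most $D$ in each Rx's variables. Enlarge $F_1$ to the set of all tuples alignable with all of $F_2\times\dots\times F_K$, then enlarge $F_2$ in the same way, and so on. Each enlarged set is defined by forms of degree at most $D$. By Lemma 1, "$t\in\mathcal T(E)$" is thus a first-order statement about finitely many coefficients. For algebraic input it is decidable by quantifier elimination.

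For $d=1$ and target DoFs $\delta\in[0,1]^K$, define

$$w_e=(\gamma_e-1+\delta_j)^+\,1\{\delta_j>0\},\qquad E(\delta)=\{e:w_e>0\},\qquad \Psi(\delta)=\min_{t\in\mathcal T(E(\delta))}\sum_ew_et_e .$$

The minimum over an empty set is $+\infty$.

**Theorem 2 (DoF versus Feedback).** Let $d=1$ and $C\ge0$, and let $R^*(P)$ be the supremum of $R_{lim}$ over schemes with $B\le C\log P$. For every profile, feasible or not,

$$\lim_{P\to\infty}\frac{R^*(P)}{\log P}=\sup\Big\{\sum_j\delta_j:\ \Psi(\delta)\le C\Big\}.\tag{4}$$

*Proof.* See Appendix D. ∎

We next make these formulas explicit. A profile has *common transmit bases* if each Tx $i$ has a basis of $\mathbb C^{N_t}$ such that every $\ker\Phi^t_{ji}$ is spanned by a subset of it. This holds if the transmit correlations at each Tx are nonsingular, or if they commute. It also holds for every profile with $K\le3$. The receive correlations are unrestricted.

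**Theorem 3 (Optimality of Subspace Designs).** Let $d=1$. Every design on $E$ gives a type $t\in\mathcal T(E)$ with $t\le\kappa$. Conversely, suppose that the profile has common transmit bases. Then every $t\in\mathcal T(E)$ satisfies $t\ge\kappa$ for some design in which each $W_i$ is spanned by basis vectors. The minima defining $C^*$ and $\Psi$ may then be taken over the costs (2) of these designs.

*Proof.* See Appendix E. ∎

**Remark 3 (The Basis Condition Cannot Be Dropped).** Let Txs 1 and 2 have three antennas and be the only interferers. Let Rxs 1 and 2 have one antenna, with nonsingular correlations on the links $(1,2)$ and $(2,1)$. Let $L$ further three-antenna Rxs hear both Txs, with nonsingular receive correlations and $\ker\Phi^t_{j1}=\ker\Phi^t_{j2}=\mathbb Cq_j$. Assume that any three of the $q_j$ are linearly independent.

Use a common precoder $v$ with $H_{12}v=H_{21}v=0$, which costs $2+2$. At the other Rxs use the cross product $u_j=H_{j1}v\times H_{j2}v$. For generic channels it is nonzero unless $v\in\mathbb Cq_j$, and in that case any $u_j$ works. For $H\in\mathcal H_{ji}$, the function $u_j^THv$ is a binary cubic form in $v$ modulo $q_j$. Its vanishing defines a subspace of codimension at most 4. This gives a cover of total cost at most $8L+4$.

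In a design, Rxs 1 and 2 use one unit of (D1) at each Tx. At all but four of the other Rxs, both links then have $m_e=2$ and $k_e=0$, and neither is a T-link. By (D2) both are R-links, at cost $5+5$. Hence every design, with arbitrary $W_i$, is suboptimal once $L\ge23$.

**Theorem 4 (Closed Form for Symmetric Networks).** Let $d=1$ and $K\ge2$. Let all cross links be present, with fixed path gains and nonsingular correlations. Assume the feasibility condition $N_t+N_r\ge K+1$ [12], [13].

If $N_r\ge K$, then $C^*=K(K-1)$. Otherwise put

$$n=K-N_r,\qquad \mu=\min(N_t,K)-1,\qquad p=\lceil Kn/\mu\rceil,$$

$$G(p,z)=(K-1)\big(K+(K-2)p\big)+z\big((K-2)p+n+1-z\big).$$

Then

$$\boxed{C^*=\min\{G(p,Kn),\ G(p,p\mu)\}.}\tag{5}$$

*Proof.* See Appendix F. ∎

**Remark 4 (Interpretation of Theorem 4).** In an optimal scheme only $p$ Txs adapt to the CSI, and the others use fixed precoders. If $N_t+N_r=K+1$, then (5) equals (1). With spare antennas it can be far smaller. For $N_t=N_r=K-1\ge3$ we get $C^*=3K^2-3K-4$, whereas (1) equals $K^2(K-1)(K-2)$.

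## V. Numerical Results

The table evaluates the formulas for $d=1$. The coefficient $KN_r((K-1)N_t-N_r)$ of [6] is included for reference. It uses decorrelators computed at the Rxs, so our converse does not apply to it.

| $(K,N_t,N_r)$ | Coefficient (1) of [1] | Coefficient of [6] | Optimum (5) |
|---|---|---|---|
| (4, 3, 2) | 60 | 56 | 60 |
| (4, 3, 3) | 96 | 72 | 32 |
| (6, 4, 4) | 450 | 384 | 194 |
| (10, 8, 8) | 5670 | 5120 | 432 |

## VI. Conclusions

In the architecture of [1], the optimal feedback coefficient for every feasible profile is the least weighted codimension of a subspace cover. For $d=1$ we also obtained the full DoF tradeoff, a reduction to subspace designs, and a closed form for symmetric networks. For $d\ge2$, formula (3) is exact and computable, but we have neither a closed form nor the tradeoff below $C^*$.

## Appendix

### A. Proof for Lemma 1 (Completion of Covers)

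The closure of a product is the product of the closures, so condition 2 passes to the closures. The set of channels covered by a projective family is Zariski closed. Hence the closure of $F_j$ covers all channels, and so does one of its components.

Let $\tau=\sum_{e\in E_j}t_e$, and suppose $\dim F_j>\tau$. The members containing a given channel form a nonempty projective set, locally defined by $\tau$ equations. This set has positive dimension, so it meets every hyperplane. Thus a proper hyperplane section of $F_j$ still covers all channels. Take a covering component and repeat. ∎

### B. Proof for Lemma 2 (Residual Interference)

Fix $j$ and let $\tau=\sum_{e\in E_j}t_e$. If $\tau=0$, no message is needed. Otherwise, by Lemma 1, we may assume that $F_j$ has finite $2\tau$-dimensional Hausdorff measure $\nu$. For $\|H_e\|\le1$, let $\mathcal N$ be the set of members with $\operatorname{dist}(H_e,S_e)\le\epsilon_e$ for all $e\in E_j$. We claim that

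$$\nu(\mathcal N)\ge c\prod_{e\in E_j}\epsilon_e^{2t_e}.\tag{6}$$

In orthonormal coordinates, consider the polydisc centered at $(H_e)$ with radii $\epsilon_e/\sqrt{\dim\mathcal H_e}$. Each of its points lies in a member of $F_j$, and that member belongs to $\mathcal N$.

Cover the Grassmannians by finitely many compact charts, in which $S_e=\{(a,L_ea)\}$ for some splitting of the coordinates. The members of $\mathcal N$ from one chart cover a fixed fraction of the polydisc. By Fubini's theorem, there is $(a_e)$ with $\|a_e\|\le2$ such that their image under

$$S\mapsto(L_ea_e)_e\in\mathbb C^\tau$$

has volume at least $c\prod\epsilon_e^{2t_e}$. This map has a bounded Lipschitz constant, which proves (6).

Let $B_j=\lfloor\sum_{e\in E_j}t_e\log\epsilon_e^{-2}\rfloor$, and draw $2^{B_j}$ codewords independently from the normalized measure $\nu$. Rx $j$ reports a codeword attaining

$$\rho=\min_S\max_{e\in E_j}\frac{\operatorname{dist}(H_e,S_e)}{\epsilon_e\|H_e\|}.$$

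Fix the channel and let $s\ge1$. If $s\epsilon_e\ge1$ whenever $t_e>0$, then $\rho\le s$ surely. Otherwise apply (6) with tolerances $\min(1,s\epsilon_e)$. Each codeword then succeeds with probability at least $cs^2\prod\epsilon_e^{2t_e}$, so $\Pr(\rho>s)\le\exp(-cs^2)$.

Consequently some codebook has $\mathbb E[\rho^2\sum_e\|H_e\|^2]\le c$. The controller aligns the reported tuple, and then $\|U_j^TH_eV_i\|\le\operatorname{dist}(H_e,S_e)$. ∎

### C. Proof for Lemma 3 (Strong Converse)

Let $h_j$ denote all channels at Rx $j$, and let $\omega$ denote the transceivers. Let $\chi_j=\chi_j(h_j,\omega)$ be the indicator that the required inequalities hold on $E_j$. Define Hermitian forms on $\mathcal H_e$ by

$$q_e(\omega)(H)=\|U_j^THV_i\|^2,\qquad Q_e=\mathbb E[\chi_jq_e(\omega)\mid h_j].$$

These forms lie between $0$ and the identity, and $Q_e(H_e)\le\epsilon_e^2$.

*Step 1: A limiting tuple.* Pass to a subsequence along which $(h,Q,\omega,\chi)$ converges in distribution. In the limit, put $S_e=\ker Q_e$. Then $H_e\in S_e$ almost surely, and the $K$ tuples $S^j=(S_e)_{e\in E_j}$ are independent.

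The identity $\mathbb E[\chi_jq_e(\omega)\mid Q_e]=Q_e$ passes to the limit, because it can be tested against bounded continuous functions of $Q_e$. By positivity, $\chi_jq_e(\omega)$ vanishes on $S_e$ almost surely. With positive probability all $\chi_j$ equal 1. Hence $(S_e)$ is alignable with positive probability.

*Step 2: A cover.* A finite Borel measure on a projective variety is a countable sum of pieces, each carried by an irreducible subvariety and vanishing on its proper subvarieties. To see this, note that any nonzero measure has such a piece: restrict it to a subvariety of least dimension among those of positive mass. A maximal disjoint family of such restrictions is countable and exhausts the measure.

Decompose the law of each $S^j$ in this way. Some product of pieces, carried by $F_1\times\dots\times F_K$, gives positive mass to the alignable tuples. By Fubini's theorem, a form that is not identically zero on this product is nonzero almost everywhere for the product of the pieces. So all of $\prod F_j$ is alignable.

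Since $\Pr(S^j\in F_j)>0$, each $F_j$ covers a set of channels of positive measure. By Lemma 1, the type $t$ of these families belongs to $\mathcal T(E)$.

*Step 3: Counting messages.* Fix $j$. For some $\lambda,p_0>0$, the open condition

> $Q_e$ has at least $t_e$ eigenvalues greater than $2\lambda$, for every $e\in E_j$

has probability greater than $p_0$ in the limit. The same is then true far enough along the subsequence. For such a scheme, let $\mathcal G_w$ be the set of $h_j$ that satisfy this condition and produce message $w$.

The other Rxs are independent of $h_j$. So, given $h_j\in\mathcal G_w$, the law of $\omega$ depends only on $w$. Following Maurey's empirical method, draw independent samples $\omega_1,\dots,\omega_r$ from this law and put

$$\widehat Q_e=\frac1r\sum_{s=1}^r\chi_j(h_j,\omega_s)\,q_e(\omega_s).$$

By Chebyshev's inequality, we can choose $r$, depending only on $\lambda$ and the dimensions, so that the following holds for each $h_j\in\mathcal G_w$. With probability at least $1/2$, all the $\widehat Q_e$ are within $\lambda$ of the $Q_e$ in operator norm. Fix a sample for which this happens on at least half of $\mathcal G_w$, by measure.

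As $h_j$ varies, $(\widehat Q_e)_{e\in E_j}$ takes at most $2^r$ values, and always $\widehat Q_e(H_e)\le\epsilon_e^2$. A value with $t_e$ eigenvalues greater than $\lambda$ confines $t_e$ orthonormal coordinates of $H_e$ to discs of radius $\epsilon_e/\sqrt\lambda$. Therefore $\Pr(\mathcal G_w)\le c\prod_{E_j}\epsilon_e^{2t_e}$. Summing over $w$ gives

$$p_0\le c\,2^{B_j}\prod_{e\in E_j}\epsilon_e^{2t_e}.$$

Take logarithms and sum over $j$. ∎

### D. Proof for Theorems 1 and 2 (Feedback Scaling and DoF)

Let $P\ge2$. If a scheme ignores the direct channels, then $D_j$ is i.i.d. Gaussian. As in [1], monotonicity and concavity of $\log\det$ give

$$R_j\ge R_{per}/K-d\log(1+\mathbb EI_j/d).\tag{7}$$

For an arbitrary scheme, $D_jD_j^H\preceq\|H_{jj}\|^2I$. If $\lambda_k$ are the eigenvalues of $\Sigma_j$, it follows that $R_j\le c+\sum_k\mathbb E\log(1+P/(1+\lambda_k))$. The largest eigenvalue is at least $I_j/d$, so

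$$R_j\le d\log P-\mathbb E\min\{\log P,\ \log(1+I_j/d)\}+c.\tag{8}$$

*Theorem 1.* Take $t$ attaining (3). For $0\le\theta\le\min_e\gamma_e\log P$, apply Lemma 2 with $\epsilon_e^2=2^\theta P^{-\gamma_e}$. By (7), the loss is at most $Kd\theta+c$. The scheme uses at most $C^*\log P-\theta$ bits if $C^*>0$, and no bits if $C^*=0$. Taking $\theta=O(1)$ or $\theta=o(\log P)$ proves both sufficiency claims.

Conversely, suppose that the loss $\Delta$ is $o(\log P)$, and put $\eta=2(\Delta^++c)$ with $c$ large. By (8) and Markov's inequality, for large $P$ we have $I_j\le d2^\eta$ for all $j$ with probability at least $1/2$. Apply Lemma 3 with $\epsilon_e^2=c2^\eta P^{-\gamma_e}\to0$. Every sequence $P\to\infty$ then has a subsequence on which

$$B\ge C^*\log P-O(1+\Delta^+).$$

This proves both necessity claims.

*Theorem 2.* If $\Psi(\delta)\le C$, apply Lemma 2 on $E(\delta)$ with $\epsilon_e^2=P^{-w_e}$. Then $\mathbb EI_j\le cP^{1-\delta_j}$ whenever $\delta_j>0$. By (7) and $R_j\ge0$, the sum DoF is at least $\sum_j\delta_j$.

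For the converse, put $\hat\delta_j=(1-\log(1+I_j)/\log P)^+$. By (8),

$$R_{lim}\le\log P\cdot\mathbb E\sum_j\hat\delta_j+c.$$

Suppose that $\limsup R_{lim}/\log P$ exceeds the right side of (4). Round $\hat\delta$ down to a sufficiently fine finite grid. This gives a fixed $\delta$ whose sum exceeds the right side of (4), such that $\Pr(\hat\delta\ge\delta)$ is bounded away from zero along a sequence.

On this event, $|U_j^TH_eV_i|^2\le cP^{-w_e}$ for all $e\in E(\delta)$. Lemma 3 yields $\Psi(\delta)\le C$, a contradiction. ∎

### E. Proof for Theorem 3 (Optimality of Subspace Designs)

**From a design to a cover.** Rx $j$ chooses $A=A_j$ as in (D2). For each link it chooses $W_e\subseteq W_i$ of codimension $k_e$ containing $W_i\cap\ker\Phi^t_e$. On Z-links it chooses $W_e$ so that $A_j^TH_eW_e=0$.

Let $S_e^0=\{H\in\mathcal H_e:A_j^THW_e=0\}$. On Z-links put $S_e=S_e^0$. On the other links let $S_e$ contain $S_e^0$ and $H_e$, and have one more dimension than $S_e^0$ unless $S_e^0=\mathcal H_e$. Then $\operatorname{codim}S_e\le\kappa_e$.

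For any such choices, the controller seeks $u_j\in A_j$ and $v_i\in\bigcap_jW_{(j,i)}$. Each R-link or T-link imposes at most one bilinear equation. By (D1) and (D2), the projective dimension at each Tx is at least its number of T-links, and the projective dimension at each Rx equals its number of R-links. The multihomogeneous Bézout class of the equations is therefore nonzero, so a solution exists [15]. This is the counting principle of [12].

Some vector of codimensions occurs on a dense set of channels, and Lemma 1 applies.

**From a cover to a design.** We need the following fact about products of functions.

**Lemma 4 (Products of Function Spaces).** Let $g_1,\dots,g_a$ and $f_1,\dots,f_r$, with $a,r\ge1$, be holomorphic on a connected open set. Suppose that no nonzero bihomogeneous polynomial vanishes identically on $(g,f)$. If $h$ is holomorphic and lies outside the span of the $f_s$, then the functions $g_kf_s$ and $g_kh$ span a space of dimension at least $a(r+1)-1$.

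*Proof.* A linear relation has the form $\ell(g)h=Q(g,f)$, with $\ell$ linear and $Q$ bilinear, and it is determined by $\ell$. Two independent relations give $\ell_1Q_2=\ell_2Q_1$ as polynomials. Hence $\ell_1$ divides $Q_1$, and $h$ is a linear combination of the $f_s$, a contradiction. ∎

*Step 1: An invariant cover.* Write each precoder in the common basis of its Tx. The torus $\mathbb T$ of invertible diagonal matrices at all Txs acts by $H_e\mapsto H_eg_i^{-1}$. It preserves each $\mathcal H_e$ and maps covers to covers.

Take the closure of the orbit of $(F_1,\dots,F_K)$ in the product of the Chow varieties. Borel's theorem states that a connected solvable linear algebraic group acting on a nonempty projective variety has a fixed point [14, Thm. 10.4]. So this closure contains a $\mathbb T$-fixed tuple of cycles.

Convergence of cycles implies Hausdorff convergence of their supports [16]. Both conditions of Definition 2 therefore hold for the limiting supports. Since $\mathbb T$ is connected, their components are invariant. By Lemma 1, we may assume that every $F_j$ is $\mathbb T$-invariant.

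*Step 2: Dividing the transmit dimensions among the Rxs.* There are finitely many patterns of nonzero entries of $v=(v_i)$. So one pattern admits an aligning solution for all tuples in a nonempty Zariski open set $\Omega\subseteq\prod F_j$. Let $W_i$ be the corresponding coordinate subspaces. Normalize the first nonzero entry of each $v_i$ to 1. The other nonzero entries identify the precoders of this pattern with a torus $O=(\mathbb C^\times)^D$, where $D=\sum_i(\dim W_i-1)$.

The pairs $(S,H)$ with $H\in S$ form an irreducible vector bundle over $\prod F_j$, and it maps onto the channel space. Hence the channels contained in tuples of $\Omega$ are Zariski dense. It suffices to construct, for each such channel, design data with $\kappa\le t$ that satisfy (D1), together with the subspaces $A$ for that channel. Indeed, one of the finitely many sets of data then works on a dense set, and (D2) is a closed condition on the channel.

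So fix $H\in S\in\Omega$. Let $Y_j\subseteq O$ be the set of $v$ for which some $u\ne0$ satisfies $u^TH'v_i=0$ for all $e\in E_j$ and all $H'\in S_e$. By invariance, moving the $K$ parts of $S$ by independent general elements of $\mathbb T$ keeps the tuple in $\Omega$. Hence general translates of the $Y_j$ have a common point. In other words, the map

$$O\times\prod_jY_j\to O^K,\qquad(v,v^1,\dots,v^K)\mapsto(v/v^j)_j$$

is dominant.

Replace the $Y_j$ by suitable components and apply generic smoothness. At general points $v^j$, the tangent spaces $\Lambda_j$ in logarithmic coordinates make $\mathbb C^D\to\bigoplus_j\mathbb C^D/\Lambda_j$ surjective. Expand a nonzero maximal minor of this map by row blocks. This gives *disjoint* sets $C_j$ of coordinates such that the coordinates outside $C_j$ are local coordinates on $Y_j$.

For $e=(j,i)$, let $c_e$ be the number of entries of $v_i$ in $C_j$. Then

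$$\sum_jc_{(j,i)}\le\dim W_i-1.\tag{9}$$

*Step 3: Labels and receive subspaces.* Fix $j$. On a small polydisc in these local coordinates, choose a holomorphic nonvanishing solution $u$. This is possible at a general point, again by generic smoothness.

For $e\in E_j$, call an entry of $v_i$ *visible* if its basis vector lies in $W_i$ but not in $\ker\Phi^t_e$. There are $m_e$ visible entries. Let $\mathcal V_e$ be their span as functions, and let $\mathcal U_e$ be the span of the entries of $u^T\Phi^r_e$. The map $H'\mapsto u^TH'v_i$ sends $\mathcal H_e$ onto the span $\mathcal U_e\mathcal V_e$ of the products, and it kills $S_e$. Thus

$$t_e\ge\dim\mathcal U_e\mathcal V_e.\tag{10}$$

Let $f_1,\dots,f_{r_e}$ be the visible entries outside $C_j$. They are distinct local coordinates, except that one of them may be the constant 1. Also $m_e-r_e\le c_e$. Assign labels as follows.

- If $r_e=0$, use Z with $k_e=m_e$.
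- If $r_e\ge1$ and the $f_s$ do not span $\mathcal V_e$, use T with $k_e=m_e-r_e-1$.
- Otherwise $v_i=\sum_sf_sw_s$ modulo $\ker\Phi_e^t$, with constant vectors $w_s\in W_i$ that are independent modulo this kernel. Put $k_e=m_e-r_e$. Use Z if every $u^TH_ew_s$ vanishes identically, and R otherwise.

Condition (D1) follows from (9).

On an R-link we have $\sum_sf_su^TH_ew_s=0$, so at least two terms are not identically zero. Choose one for which $f_s$ is a coordinate, and write $\partial_e=\partial/\partial f_s$. Differentiating the alignment equations gives

$$(\partial_eu)^TH_ev_i=-u^TH_ew_s\not\equiv0,$$

and $(\partial_eu)^TH_{e'}v_{i'}=0$ for every other R-link $e'=(j,i')$.

At a general point, $u$ and the vectors $\partial_eu$ therefore span a space $A$ of dimension $b_j+1$. On a Z-link with $r_e\ge1$, differentiation gives $A^TH_ew_s=0$ for all $s$. So $\operatorname{rank}(A^TH_eW_i)\le k_e$ on every Z-link. Put $\alpha_e=\operatorname{rank}(A^T\Phi^r_e)$. This gives (D2) for the chosen channel.

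*Step 4: Costs.* Write $\alpha=\alpha_e$ and $r=r_e$. If either is zero, then $\kappa_e=0$. Otherwise $u^T\Phi^r_e\ne0$ at our general point, and the projective map $[u^T\Phi_e^r]$ has rank $\alpha-1$ along the directions $\partial_{e'}$ of the R-links.

Suppose that $e$ is not an R-link. These directions then fix the $f_s$. We can thus choose $g_1,\dots,g_\alpha\in\mathcal U_e$ such that $([g],[f])$ is a submersion into $\mathbb P^{\alpha-1}\times\mathbb P^{r-1}$. In particular, $(g,f)$ satisfies no bihomogeneous relation. For a Z-link, (10) gives $t_e\ge\alpha r=\kappa_e$. For a T-link, Lemma 4 gives $t_e\ge\alpha(r+1)-1=\kappa_e$.

Suppose that $e$ is an R-link. Then $\alpha\ge2$, because $u$ annihilates $H_ev_i$ and $\partial_eu$ does not. Omitting the direction $\partial_e$, we obtain $g_1,\dots,g_{\alpha-1}\in\mathcal U_e$ with no bihomogeneous relation to $f$. Since $\dim\mathcal U_e\ge\alpha$, there is a further function in $\mathcal U_e$ outside their span. Lemma 4, with the roles exchanged, gives $t_e\ge\alpha r-1=\kappa_e$. ∎

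### F. Proof for Theorem 4 (Closed Form for Symmetric Networks)

Every link has $t_e\ge1$, since the correlations are nonsingular. If $N_r\ge K$, fixed precoders and Z-labels attain this bound. Now assume $1\le n\le\mu$. By Theorem 3 it suffices to optimize over designs, and we may take $\alpha_e=b_j+1\le N_r\le K-1$.

*Step 1: Normalization.* Apply the following moves while possible. Each lowers $\sum_i\dim W_i$, preserves (D1) and (D2), and does not raise the cost.

- If (D1) has slack at Tx $i$, remove one dimension from $W_i$.
- If an R-link or T-link has $k_e\ge1$, lower both $k_e$ and $\dim W_i$ by one.
- If a Z-link has $k_e\ge2$, remove $k_e-1$ dimensions from $W_i$ and relabel the link as T with $k_e=0$. Its cost rises by $b_j\le K-2$, while each of the other $K-2$ links of Tx $i$ saves at least 1.

Call the remaining Z-links with $k_e=1$ *X-links*, and those with $k_e=0$ *null links*. Then $y_i=\dim W_i-1$ is the number of T-links and X-links of Tx $i$, so $y_i\le\mu$. At Rx $j$, let $a_j$ count the T-links and X-links, and let $x_j$ count the X-links. With $Y=\sum_iy_i=\sum_ja_j$, summing (2) gives

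$$\sum_e\kappa_e=K(K-1)+(K-2)Y+\sum_jb_j\,(K-2+Y-y_j-x_j).\tag{11}$$

*Step 2: Receive dimensions.* Put

$$s_j=N_r-b_j-1-\sum_{(j,i)\text{ null}}(y_i+1).$$

Let $\mathcal X$ be any set of at most $b_j$ X-links at Rx $j$. A subspace of $A$ of dimension at least $b_j+1-|\mathcal X|\ge1$ annihilates all columns of $H_eW_i$, on the null links and on $\mathcal X$. These columns are generic, so

$$s_j\ge\sum_{(j,i)\in\mathcal X}y_i\ge0.\tag{12}$$

Counting the $K-1$ links at Rx $j$ gives

$$a_j=n+s_j+\sum_{(j,i)\text{ null}}y_i\ge n.\tag{13}$$

Let $J$ be the set of Txs with no null link, and put $p'=|J|$ and $z=\sum_{i\in J}y_i$. When (13) is summed over $j$, each $y_i$ with $i\notin J$ appears at least once on the right. Therefore

$$Kn+\sum_js_j\le z\le p'\mu,\qquad\text{and hence } p'\ge p.\tag{14}$$

Let $a'_j,b'_j,x'_j$ count only links from $J$. Then $\sum_jb'_j=(K-1)p'-z$.

*Step 3: Lower bound.* We have

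$$Y-y_j-x_j=\sum_{i\ne j}\big(y_i-1\{(j,i)\text{ is an X-link}\}\big),$$

and every term is nonnegative.

If $\mu=K-1$, then (11) is at least $K(K-1)+(K-2)(K-1)p'$. Here $p=n+1$, so this is at least $G(p,p\mu)$, as required.

Now let $\mu\le K-2$. The last sum in (11) is at least

$$\big((K-1)p'-z\big)(K-2+z)-\sum_{j\in J}b'_jy_j-\xi,\qquad\text{where }\xi=\sum_jb'_jx'_j.$$

For $j\in J$, (13) gives $b'_j=p'-1-a'_j\le p'-1-n+(a_j-a'_j)$. Since $\sum_j(a_j-a'_j)=Y-z$, we get

$$\sum_{j\in J}b'_jy_j\le(p'-1-n)z+\mu(Y-z).$$

Substituting in (11) and using $\mu\le K-2$ yields

$$\sum_e\kappa_e\ge G(p',z)-\xi.\tag{15}$$

We claim that $\xi\le(K-2)(p'-p)\mu$. Put $\sigma_j=\min(b'_j,x'_j)$. Since $b'_j+x'_j\le K-1$, we have $\xi\le(K-2)\sum_j\sigma_j$. If all $\sigma_j$ vanish, the claim holds.

Otherwise choose $j_0$ with $\sigma_{j_0}\ge1$ and an X-link $(j_0,i_0)$ with $i_0\in J$. Every X-link has $y_i\ge1$. So (12) gives $s_j\ge\sigma_j$ for all $j$, and $s_{j_0}\ge\sigma_{j_0}-1+y_{i_0}$. Combine this with (14) and $z\le(p'-1)\mu+y_{i_0}$ to obtain

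$$\sum_j\sigma_j\le(p'-1)\mu-Kn+1\le(p'-p)\mu.$$

The last step uses $Kn\ge(p-1)\mu+1$. This proves the claim.

The function $G(p',z)$ is concave in $z$, so its minimum on $[Kn,p'\mu]$ is at an endpoint. Both $G(p',Kn)$ and $G(p',p'\mu)$ grow by at least $(K-1)(K-2)$ when $p'$ increases by one. For the second of these we use $\mu\le K-2$. Thus (15) is at least

$$\min\{G(p,Kn),G(p,p\mu)\}+(K-2)(K-1-\mu)(p'-p),$$

which is at least the right side of (5).

*Step 4: Achievability.* We have $p\ge n+1$, because $\mu<K$. We also have $p\le K+n-\mu\le K$, because $(K-\mu)(\mu-n)\ge0$. Let $z\in\{Kn,p\mu\}$. Then

$$Kn\le z\le pn+(K-p)p.$$

For $j\le p$, label as T the links to Rx $j$ from Txs $j+1,\dots,j+n$, with indices modulo $p$. Give each Rx $j>p$ between $n$ and $p$ T-links from Txs $1,\dots,p$, so that the total number of T-links is $z$. Assign these in round-robin order. The numbers $y_1,\dots,y_p$ then differ by at most one, so each is at most $\mu$.

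Take $\dim W_i=y_i+1$ for $i\le p$, and label the other links of these Txs as R. For $i>p$, let $W_i$ be a line and make all its links null. Set every $k_e=0$.

Condition (D1) holds. Condition (D2) holds because $b_j+1$ plus the number of null links at Rx $j$ equals $K-a_j\le N_r$. Finally, $\sum_jb_j=(K-1)p-z$, and $b_j=p-1-n$ for $j\le p$. So (11) equals $G(p,z)$. ∎
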